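\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\res}{res}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\suma}{\sideset{}{^*}\sum_{a \bmod q}}
\numberwithin{equation}{section}

\begin{document}

\title[]{An explicit formula for the number\\ of Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $R(N)$ be the weighted number of representations of $N$ as a sum of two primes. We express $R(N)$, for each individual $N$ and up to any negative power of $N$, as an absolutely convergent double sum of residues attached to the Dirichlet $L$-functions with moduli up to $\sqrt N$. There is no averaging, no minor arc integral and no hypothesis on the zeros. The formula is the central case of a reciprocity law between the moduli up to $Q$ and those up to $N/Q$.

\bigskip
\section{Introduction}

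The zeros of $L$-functions entered Goldbach's problem with Hardy \& Littlewood \cite{HL}, and ever since one has sought a formula that writes
\[
R(N)=\sum_{m+n=N}\Lambda(m)\Lambda(n)
\]
in terms of them. For averages of $R(N)$ the zeros of $\zeta(s)$ suffice. This was found by Fujii \cite{Fuj} and developed by Languasco \& Zaccagnini \cite{LZ}. Br\"udern, Kaczorowski \& Perelli \cite{BKP} then expanded the Ces\`aro-Riesz mean of any order $k>0$ as a sum of double residues of
\begin{equation}\label{1-1}
\frac{\zeta'}{\zeta}(s)\frac{\zeta'}{\zeta}(w)\frac{\Gamma(s)\Gamma(w)}{\Gamma(s+w+k+1)}N^{s+w}.
\end{equation}
As in that paper, $s=\sigma+it$ and $w=u+iv$.

A single value $R(N)$ corresponds to the order $k=-1$, and here less is known. Tur\'an \cite{Tur} related the binary problems to the low zeros of Dirichlet $L$-functions. Pintz \cite{Pin} evaluated the major arcs with denominators up to $N^{4/9-\varepsilon}$ in terms of the zeros near $\sigma=1$. Bhowmik \& Grimmelt \cite[Section 7]{BG} recently gave a smoothed major arc formula that retains every zero. In the last two approaches the minor arcs lie outside the sum over zeros. We shall see that no such remainder is needed, provided that the moduli are cut off at $\sqrt N$ in the right way.

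To bring in all the $L$-functions, replace $-\zeta'/\zeta$ in \eqref{1-1} by
\[
D(s,a/q)=\sum_{n\ge1}\Lambda(n)e(an/q)n^{-s},\qquad (a,q)=1,\quad e(x)=e^{2\pi ix}.
\]
This function is meromorphic in the plane, see \eqref{2-5}. Its poles lie at $s=1$, at zeros of the $L$-functions modulo $q$, and on the imaginary axis.

Next we describe the cut-off. Fix a smooth function $\omega\ge0$ supported in $[1/2,1]$ with integral $1$, and a smooth real function $V$ supported in $[1/2,3/2]$ with $V(1)=1$. For $x>0$ put
\begin{equation}\label{1-2}
h(x,y)=\sum_{j\ge1}\frac1{jx}\Big(\omega(jx)-\omega\Big(\frac{|y|}{jx}\Big)\Big),\qquad h_x(y)=h(x,y-1)V(y),
\end{equation}
\[
W(x,s)=\int_0^\infty h_x(y)y^{s-1}\dd y .
\]
The function $h$ is the kernel of the delta method of Duke, Friedlander \& Iwaniec \cite{DFI}, in the form given to it by Heath-Brown \cite{HB}. The weight $W(x,s)$ is entire in $s$ and vanishes for $x\ge1$. By Proposition 1 below, it is very close to $1$ when $x(1+|t|)$ is small, and it decays rapidly when $x|t|$ is large.

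For an integer $M\ge0$ we define the {\it series of level $Q$} by
\begin{equation}\label{1-3}
\begin{split}
H_M(N,Q)=\sum_{q\le Q}\ \suma e\Big(-\frac{aN}q\Big)\sum_{\sigma,u\ge-M}\res_s\res_w\ &D\Big(s,\frac aq\Big)D\Big(w,\frac aq\Big)\\
&\times\frac{\Gamma(s)\Gamma(w)}{\Gamma(s+w)}N^{s+w-1}W\Big(\frac qQ,s+w\Big).
\end{split}
\end{equation}
The star restricts $a$ to reduced residues, and $s$ and $w$ run independently over the poles of $D(\cdot,a/q)\Gamma(\cdot)$ with real part at least $-M$. Finally, let
\[
\varpi(Q)=\sum_{d\ge1}\omega(d/Q).
\]
Poisson summation gives $\varpi(Q)=Q+O(Q^{-A})$ for $Q\ge1$ and any $A>0$. Implied constants may depend on $\omega$, $V$, $M$, $A$ and $\varepsilon$.

\medskip
{\bf Theorem 1.} {\sl Let $N\ge4$ and $M\ge0$ be integers. For $1\le Q\le N$ the series \eqref{1-3} converges absolutely, and
\begin{equation}\label{1-4}
R(N)=H_M(N,\sqrt N)+O\big(N^{1/4-M/2}\log^3N\big).
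\end{equation}
More generally, whenever $1\le Q'\le Q$ and $QQ'=N$, we have
\begin{equation}\label{1-5}
Q'H_M(N,Q)+QH_M(N,Q')=\big(\varpi(Q)+\varpi(Q')\big)R(N)+O\Big(\frac{QN^{1/2}\log^3N}{Q'^{\,M+1/2}}\Big).
\end{equation}}

\medskip
Let us identify the principal terms in \eqref{1-4}. By \eqref{4-1}, the residues at $s=w=1$ add up to $\Ss(N)N+O(N^{1/2+\varepsilon})$, where
\[
\Ss(N)=\sum_{q\ge1}\frac{\mu(q)^2c_q(N)}{\varphi(q)^2}
\]
is the singular series and $c_q$ is Ramanujan's sum. If $\chi,\chi'$ are characters modulo $q$, then non-trivial zeros $\rho$ of $L(s,\chi)$ and $\rho'$ of $L(s,\chi')$ contribute
\[
\frac{\tau(\bar\chi)\tau(\bar\chi')}{\varphi(q)^2}\Big(\suma\chi\chi'(a)e\Big(-\frac{aN}q\Big)\Big)\frac{\Gamma(\rho)\Gamma(\rho')}{\Gamma(\rho+\rho')}N^{\rho+\rho'-1}W\Big(\frac q{\sqrt N},\rho+\rho'\Big),
\]
where $\tau$ is the Gauss sum. The mixed terms arise on replacing one zero by $1$, taking its character principal, and changing the sign. Already for $M=0$ the error in \eqref{1-4} is well below $N^{1/2}$, which is roughly the expected size of $R(N)-\Ss(N)N$. For $M\ge1$ it tends to $0$.

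One might guess that the series approaches $R(N)$ as the level grows. It does not. Since $H_M(N,1)=\varpi(1)=0$, the case $Q'=1$ of \eqref{1-5} gives
\[
H_M(N,N)=NR(N)+O(N^{3/2}\log^3N).
\]
Our second theorem examines the levels on both sides of $\sqrt N$. It uses the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions. A proof of GRH has recently been announced, see Liu \cite{Liu} and the references there, but we list it as an assumption.

\medskip
{\bf Theorem 2.} {\sl Assume GRH.

{\rm(a)} If $\varepsilon>0$, $X$ is large and $X^\varepsilon\le Q\le X^{1/2-\varepsilon}$, then
\[
\max_{X\le N\le2X}|R(N)-H_M(N,Q)|\gg X/Q .
\]

{\rm(b)} If $\log N\le\lambda\le N^{1/6}$, then
\begin{align}
H_M(N,\sqrt N/\lambda)&=\Ss(N)N+O(\lambda^{-1}N\log N),\label{1-6}\\
\lambda^{-2}H_M(N,\lambda\sqrt N)&=R(N)-\Ss(N)N+O(\lambda^{-1}N\log N).\label{1-7}
\end{align}}

\medskip
By (a), the level in \eqref{1-4} cannot be lowered by a power of $N$. By (b), the series gives the Hardy-Littlewood prediction just below the level $\sqrt N$, and just above it the series gives the deviation from that prediction, magnified by $\lambda^2$. Recall that $\Ss(N)>1.3$ for even $N$. Hence \eqref{1-7} shows, on GRH, that a large even $N$ is a sum of two primes as soon as the one-sided bound $\Re H_0(N,Q)\ge-Q^2$ holds for one $Q$ between $\sqrt N\log^2N$ and $N^{2/3}$.

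We stress the limits of these results. They are identities and criteria, and they fall short of any new case of Goldbach's conjecture. At the level $\sqrt N$ our argument bounds the contribution of the zeros only by $O(N\log^2N)$, even on GRH. Nor do we improve the error term in Fujii's theorem. The tools are also not new. The passage to the complementary divisor behind \eqref{1-5} is the basis of \cite{DFI}, and it is familiar from Hooley \cite{Hoo} and from the asymptotic large sieve \cite{CIS}. The multiple covering of the circle at levels above $\sqrt N$ is exploited in Jutila's circle method \cite{Jut}. Our contribution is to combine these ideas with the double residues of \cite{BKP}, so as to obtain \eqref{1-4} and \eqref{1-5}.

\bigskip
\section{The weight and the exponential sum}

{\bf 2.1. The statements.} The first proposition is a variant of estimates in \cite{HB}. We include a short proof.

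\medskip
{\bf Proposition 1.} {\sl Let $f$ be smooth and supported in $[-1/2,1/2]$, let $\theta(y)$ be either $y$ or $\log(1+y)$, and put
\[
I(x,\xi)=\int h(x,y)f(y)e^{i\xi\theta(y)}\dd y .
\]
Then, for $0<x\le1$, real $\xi$ and any integer $A\ge2$,
\begin{equation}\label{2-1}
I(x,\xi)=f(0)+O_f\big((x(1+|\xi|))^A\big),\qquad I(x,\xi)\ll_f(1+x|\xi|)^{-A}.
\end{equation}}

\medskip
The choice $f(y)=V(1+y)(1+y)^{\sigma-1}$, $\theta(y)=\log(1+y)$ gives $I(x,t)=W(x,s)$.

For real $N\ge4$ and real $\eta$ we write
\[
z=\frac1N+i\eta,\qquad S(z,\alpha)=\sum_{n\ge1}\Lambda(n)e(n\alpha)e^{-nz}.
\]
Note that $N|z|\ge1$.

\medskip
{\bf Proposition 2.} {\sl Let $(a,q)=1$, and put
\begin{equation}\label{2-2}
S_M(z,a/q)=\sum_{\sigma\ge-M}\res_s D(s,a/q)\Gamma(s)z^{-s}.
\end{equation}
For fixed $q$ and $N$, the sum of the moduli of these residues is bounded by a polynomial in $|\eta|$. Moreover, uniformly in $a$, $q$, $N$ and $\eta$,
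\begin{equation}\label{2-3}
S(z,a/q)-S_M(z,a/q)\ll(q|z|)^{M+1/2}\log^2(2qN|z|).
\end{equation}}

\medskip
{\bf 2.2. Proof of Proposition 1.} Put $\Xi=1+|\xi|$, $\phi(y)=f(y)e^{i\xi\theta(y)}$ and $J=\int\phi(y)\dd y$. Consider
\[
G(r)=J\,\frac{\omega(|r|)}{|r|}-\int\omega(|y|)\phi(ry)\dd y .
\]
This function is smooth, even and supported in $[-1,1]$, and $G(0)=-2f(0)$. Each of its two terms has integral $2J\int_0^\infty\omega(y)y^{-1}\dd y$, so $\int G=0$. By \eqref{1-2},
\[
I(x,\xi)=\sum_{j\ge1}G(jx).
\]
Since $\theta'\asymp1$ on the support of $f$, repeated integration by parts in $y$ gives $J\ll\Xi^{-A}$ and
\begin{equation}\label{2-4}
G^{(k)}(r)\ll_k\Xi^k(1+\Xi|r|)^{-A}\qquad(k\ge0).
\end{equation}
Hence the Fourier transform of $G$ satisfies $\widehat G(y)\ll\Xi^{A}|y|^{-A-1}$. By Poisson summation,
\[
I(x,\xi)=f(0)+\frac12\sum_{j\in\mathbb Z}G(jx)=f(0)+\frac1{2x}\sum_{l\ne0}\widehat G(l/x)=f(0)+O\big((x\Xi)^A\big).
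\]
This is the first assertion, and it implies the second when $x\Xi\le1$. When $x\Xi>1$, the second follows by summing \eqref{2-4} with $k=0$ over the points $r=jx$. \qed

\medskip
{\bf 2.3. Proof of Proposition 2.} For $\sigma>1$, orthogonality of characters gives
\begin{equation}\label{2-5}
D\Big(s,\frac aq\Big)=-\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\bar\chi)\chi(a)\frac{L'}L(s,\chi)+\sum_{p|q}\log p\sum_{k\ge1}e\Big(\frac{ap^k}q\Big)p^{-ks}.
\end{equation}
Suppose that $p^\nu\|q$. For $k\ge\nu$ the numbers $e(ap^k/q)$ agree with a periodic sequence $(b_k)_{k\in\mathbb Z}$ of modulus $1$. The series $\sum_{k\ge\nu}b_kp^{-ks}$ is a rational function of $p^{-s}$, whose poles are simple and lie on $\sigma=0$. For $\sigma<0$ its continuation equals $-\sum_{k<\nu}b_kp^{-ks}$. Thus $D(s,a/q)$ is meromorphic, with simple poles only. By the usual count of zeros, the residues with $\sigma\ge-M$ and $|t-T|\le1$ have total modulus $O_q(\log(|T|+2))$.

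On the line $\sigma=-M-1/2$, the second term in \eqref{2-5} is therefore $O(q^{M+1/2}\log2q)$. On the same line we have $L'/L(s,\chi)\ll\log(q(|t|+2))$. For primitive $\chi$ this follows from the functional equation \cite[Chapters 17 and 19]{Dav}, and the missing Euler factors of an imprimitive $\chi$ add $O(\log q)$. As $|\tau(\bar\chi)|\le q^{1/2}$, we obtain
\begin{equation}\label{2-6}
D(s,a/q)\ll q^{M+1/2}\log\big(q(|t|+2)\big)\qquad(\sigma=-M-1/2).
\end{equation}

We have $\pi/2-|\arg z|\ge1/(N|z|)$. So, for bounded $\sigma$ and away from the poles of $\Gamma$, Stirling's formula gives
\begin{equation}\label{2-7}
\Gamma(s)z^{-s}\ll(1+|t|)^{\sigma-1/2}|z|^{-\sigma}\exp\Big(-\frac{|t|}{N|z|}\Big).
\end{equation}
The finitely many poles with $|t|\le1$ contribute powers of $z$, multiplied at most by $\log z$. The first assertion follows.

For the second, start from
\[
S(z,a/q)=\frac1{2\pi i}\int_{(2)}D(s,a/q)\Gamma(s)z^{-s}\dd s
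\]
and move the contour to $\sigma=-M-1/2$. This is justified by \eqref{2-7}, since there are arbitrarily large heights $\pm T$ at which $D(s,a/q)\ll_q\log^2T$ across the strip. The residues give \eqref{2-2}. By \eqref{2-6} and \eqref{2-7}, the new integral is
\[
\ll(q|z|)^{M+1/2}\int_0^\infty\frac{\log(q(t+2))}{1+t}\exp\Big(-\frac t{N|z|}\Big)\dd t,
\]
and \eqref{2-3} follows. \qed

\bigskip
\section{Proof of Theorem 1}

For $1\le P\le N$ we introduce the finite sum
\begin{equation}\label{3-1}
H(N,P)=\frac1N\sum_{q\le P}\sum_{n\ge1}R(n)c_q(n-N)h_{q/P}\Big(\frac nN\Big).
\end{equation}
We show that it satisfies an exact reciprocity law, and then that it is close to $H_M(N,P)$.

\medskip
{\bf 3.1. The reciprocity law.} Let $QQ'=N$, and let $k$ be an integer with $|k|\le N/2$. Then $h(q/Q,k/N)=0$ for $q>Q$. We collect the terms with $qj=d$ in \eqref{1-2}. Since $\sum_{q|d}c_q(k)$ equals $d$ if $d|k$ and vanishes otherwise,
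\[
\sum_{q\le Q}c_q(k)h\Big(\frac qQ,\frac kN\Big)=Q\sum_{d|k}\Big(\omega\Big(\frac dQ\Big)-\omega\Big(\frac{|k|}{dQ'}\Big)\Big).
\]
For $k=0$ the right-hand side is $Q\varpi(Q)$. For $k\ne0$ we replace $d$ by $|k|/d$ in the second term. This gives
\[
Q'H(N,Q)=\varpi(Q)R(N)+\sum_{n\ne N}R(n)V\Big(\frac nN\Big)\sum_{d|n-N}\Big(\omega\Big(\frac dQ\Big)-\omega\Big(\frac d{Q'}\Big)\Big).
\]
The sum over $n$ changes sign when $Q$ and $Q'$ are interchanged. Therefore
\begin{equation}\label{3-2}
Q'H(N,Q)+QH(N,Q')=\big(\varpi(Q)+\varpi(Q')\big)R(N).
\end{equation}

\medskip
{\bf 3.2. Passing to the residues.} Put
\[
K_x(\xi)=\frac1{2\pi}\int h_x(y)e^{(1+i\xi)y}\dd y,\qquad U=U(q,\eta)=1+\frac{qN|\eta|}P .
\]
For $q\le P$, Proposition 1 with $\theta(y)=y$ gives
\begin{equation}\label{3-3}
K_{q/P}(N\eta)\ll U^{-A}.
\end{equation}
By Fourier inversion we have, for every real $y>0$,
\begin{equation}\label{3-4}
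\frac1Nh_x\Big(\frac yN\Big)=\int K_x(N\eta)e^{-yz}\dd\eta .
\end{equation}
Inserting this in \eqref{3-1}, we find that
\begin{equation}\label{3-5}
H(N,P)=\sum_{q\le P}\ \suma e\Big(-\frac{aN}q\Big)\int S(z,a/q)^2K_{q/P}(N\eta)\dd\eta .
\end{equation}
On the other hand, multiplying \eqref{3-4} by $y^{s-1}$ and integrating over $y>0$ gives
\begin{equation}\label{3-6}
\int K_x(N\eta)z^{-s}\dd\eta=\frac{N^{s-1}W(x,s)}{\Gamma(s)} .
\end{equation}
This holds at first for $\sigma>0$, and then for all $s$, because both sides are entire.

Now replace $S$ by $S_M$ in \eqref{3-5} and multiply out the square. By \eqref{3-3} and the first assertion of Proposition 2, we may integrate term by term, and the resulting double series converges absolutely. Write each residue as an integral over a small circle, and apply \eqref{3-6} with $s+w$ in place of $s$. The terms obtained are exactly those of \eqref{1-3}. Thus that series converges absolutely, and
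\begin{equation}\label{3-7}
H_M(N,P)=\sum_{q\le P}\ \suma e\Big(-\frac{aN}q\Big)\int S_M(z,a/q)^2K_{q/P}(N\eta)\dd\eta .
\end{equation}

\medskip
{\bf 3.3. Estimating the difference.} For $q\le P$ we have $q|z|\le PU/N$. Hence \eqref{2-3} gives
\[
S(z,a/q)-S_M(z,a/q)\ll\delta U^{M+1},\qquad\delta=(P/N)^{M+1/2}\log^2N .
\]
By \eqref{3-5}, \eqref{3-7} and \eqref{3-3} with $A=2M+4$,
\begin{equation}\label{3-8}
H(N,P)-H_M(N,P)\ll\sum_{q\le P}\ \suma\int\big(\delta|S(z,a/q)|+\delta^2\big)\frac{\dd\eta}{U^2}.
\end{equation}
We claim that
\begin{equation}\label{3-9}
\begin{split}
\sum_{q\le P}\ \suma\int\frac{\dd\eta}{U^2}&\ll\frac{P^2}N,\\
\sum_{q\le P}\ \suma\int|S(z,a/q)|^2\frac{\dd\eta}{U^2}&\ll\Big(\log N+\frac{P^2}N\Big)N\log N .
\end{split}
\end{equation}
The first bound holds because each integral equals $2P/(qN)$. For the second, note that $S(z,a/q)=S(1/N,a/q-\eta/2\pi)$. So the moduli $Y\le q<2Y$ contribute
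\[
\ll\int_0^1|S(1/N,\alpha)|^2\sum_{b/q}\Big(1+\frac{YN}P\Big|\alpha-\frac bq\Big|\Big)^{-2}\dd\alpha,
\]
where $b/q$ runs over all reduced fractions on the real line with $Y\le q<2Y$. These fractions are at least $(2Y)^{-2}$ apart, so the inner sum is $O(1+YP/N)$. By Parseval's identity, $\int_0^1|S(1/N,\alpha)|^2\dd\alpha\ll N\log N$. Summing over the powers of two $Y\le P$ proves the claim.

We apply Cauchy's inequality and \eqref{3-9} to \eqref{3-8}. Since $\delta\le\log^2N$, the term involving $\delta^2$ is absorbed, and we arrive at
\begin{equation}\label{3-10}
H(N,P)-H_M(N,P)\ll\Big(P+\frac{P^2}{N^{1/2}}\Big)\Big(\frac PN\Big)^{M+1/2}\log^3N .
\end{equation}
Insert this in \eqref{3-2}. As $Q'\le\sqrt N\le Q$, the errors coming from $P=Q$ and $P=Q'$ are, respectively,
\[
O\big(QN^{1/2}Q'^{\,-M-1/2}\log^3N\big)\quad\text{and}\quad O\big(NQ^{-M-1/2}\log^3N\big),
\]
and the first dominates. This proves \eqref{1-5}. To deduce \eqref{1-4}, take $Q=Q'=\sqrt N$, and use $\varpi(Q)=Q+O(Q^{-A})$ with the trivial bound $R(N)\ll N\log N$. \qed

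\bigskip
\section{Proof of Theorem 2}

{\bf 4.1. The polar term.} By \eqref{2-5}, the residue of $D(s,a/q)$ at $s=1$ is $\mu(q)/\varphi(q)$. Proposition 1 gives $W(x,2)-1\ll\min(1,x^2)$ for all $x>0$. For square-free $q=dr$ with $d=(q,N)$ we have $|c_q(N)|=\varphi(d)$. Moreover,
\[
\sum_{d|N}\frac1{\varphi(d)}\sum_{r\ge1}\frac{\min(1,(dr/P)^2)}{\varphi(r)^2}\ll\sum_{d|N}\frac d{\varphi(d)P}\ll\frac{N^\varepsilon}P .
\]
So, without any hypothesis, the residues at $s=w=1$ contribute
\begin{equation}\label{4-1}
N\sum_{q\le P}\frac{\mu(q)^2c_q(N)}{\varphi(q)^2}W\Big(\frac qP,2\Big)=\Ss(N)N+O\Big(\frac{N^{1+\varepsilon}}P\Big)
\end{equation}
to $H_M(N,P)$.

\medskip
{\bf 4.2. A mean square.} From now on we assume GRH, and we put
\[
\Delta(z,a/q)=S(z,a/q)-\frac{\mu(q)}{\varphi(q)z}.
\]
The next lemma is of a standard type. Its proof follows Languasco \& Perelli \cite{LP}.

\medskip
{\bf Lemma 4.1.} {\sl For real $N\ge4$ and $1\le q\le P\le N$ we have}
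\[
\suma\int|\Delta(z,a/q)|^2\frac{\dd\eta}{U^4}\ll P\log^2N .
\]

{\it Proof.} For $\chi$ modulo $q$, let $\Delta_\chi(z)$ be the sum $\sum_n\Lambda(n)\chi(n)e^{-nz}$, with $1/z$ subtracted if $\chi$ is principal. Let $Z_\chi(z)=\sum_\rho\Gamma(\rho)z^{-\rho}$, where $\rho=1/2+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$.

The powers of primes dividing $q$ contribute $O(\log^2N)$ to any sum of this kind, so we may pass to the primitive character inducing $\chi$. We then shift the Mellin integral to $\sigma=-1/2$, as in Subsection 2.3. On GRH we have $L'/L\ll\log2q$ on the circle $|s|=1/4$, so the residue at $s=0$ is $O(\log2q+|\log z|)$. Since $1/N\le|z|\le U$, it follows that
\begin{equation}\label{4-2}
\Delta_\chi(z)=-Z_\chi(z)+O(U\log^2N).
\end{equation}

Next we show that
\begin{equation}\label{4-3}
\int_{|\eta|\le T/N}|Z_\chi(z)|^2\dd\eta\ll T\log^2(2qT)\qquad(T\ge1).
\end{equation}
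For $|\eta|\le2/N$, \eqref{2-7} gives $Z_\chi(z)\ll N^{1/2}\log2q$, which suffices. Now consider a dyadic range $\pm\eta\asymp Y/N$ with $2\le Y\le T$, and insert a smooth majorant. Write $z=e^{\ell+i\vartheta}$ and use $\ell$ as the variable, so that $|\mathrm d\eta|\asymp|z|\,|\mathrm d\ell|$. The function $\pi/2-|\vartheta|=\arcsin(e^{-\ell}/N)$ has order $1/Y$, and its first two derivatives are $O(1/Y)$. We have
\[
|z|\,|Z_\chi(z)|^2=\sum_{\rho,\rho'}\Gamma(\rho)\overline{\Gamma(\rho')}e^{(\gamma+\gamma')\vartheta}e^{-i(\gamma-\gamma')\ell},
\]
and $\Gamma(\rho)\ll e^{-\pi|\gamma|/2}$. After two integrations by parts, the range is seen to contribute
\[
\ll\sum_{\rho,\rho'}\frac{e^{-c(|\gamma|+|\gamma'|)/Y}}{1+(\gamma-\gamma')^2}\ll Y\log^2(2qY)
\]
for some $c>0$. Summing over the dyadic ranges gives \eqref{4-3}.

By \eqref{4-2}, and \eqref{4-3} with $T=2^jP/q$ for $j\ge0$, we obtain
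\[
\int|\Delta_\chi(z)|^2\frac{\dd\eta}{U^4}\ll\frac Pq\log^2N .
\]
Finally, orthogonality and the bound $|\tau(\bar\chi)|^2\le q$ give
\[
\suma|\Delta(z,a/q)|^2\ll\frac q{\varphi(q)}\sum_{\chi\bmod q}|\Delta_\chi(z)|^2+q\log^4N,
\]
and the lemma follows. \qed

\medskip
Since $\int|z|^{-2}\dd\eta=\pi N$, Lemma 4.1 and Cauchy's inequality yield
\begin{equation}\label{4-4}
\suma\int\Big|S(z,a/q)^2-\frac{\mu(q)^2}{\varphi(q)^2z^2}\Big|\frac{\dd\eta}{U^4}\ll P\log^2N+\Big(\frac{PN}{\varphi(q)}\Big)^{1/2}\log N .
\end{equation}

\medskip
{\bf 4.3. Proof of (a).} Fix a non-zero smooth function $\psi\ge0$ supported in $[1,2]$, and choose a prime $p$ with $Q<p\le2Q$. We test both $R(N)$ and $H(N,Q)$ against $\psi(N/X)c_p(N)$.

For the first, we argue as for \eqref{3-5} and \eqref{3-6}, with $\psi$ in place of $h_x$ and $X$ in place of $N$. The resulting kernel is $O((1+X|\eta|)^{-4})$, so \eqref{4-4} applies with $q=P=p$. We obtain
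\begin{equation}\label{4-5}
\sum_N\psi\Big(\frac NX\Big)c_p(N)R(N)=\frac{X^2}{p-1}\int y\psi(y)\dd y+O\big(pX\log^2X+X^{3/2}\log X\big).
\end{equation}
This is $\gg X^2/Q$, because $p\le2X^{1/2-\varepsilon}$.

For the second, we insert \eqref{3-1} and open both Ramanujan sums. We meet the sums
\begin{equation}\label{4-6}
\sum_N\psi\Big(\frac NX\Big)\frac1Nh_{q/Q}\Big(\frac nN\Big)e(N\beta),\qquad\beta=\frac bp-\frac aq,
\end{equation}
with $n\le3X$, $q\le Q$ and $p\nmid b$. The distance from $\beta$ to the nearest integer is at least $1/(pq)$. By \eqref{1-2} we have $h_x^{(j)}(y)\ll_jx^{-1-j}$, so the $j$-th derivative in $N$ of the coefficient of $e(N\beta)$ is $O_j((qX/Q)^{-1-j})$. As
\[
\frac{qX}Q\cdot\frac1{pq}\ge\frac{X^{2\varepsilon}}2,
\]
Poisson summation shows that \eqref{4-6} is $O(X^{-A})$ for every $A$. Hence
\[
\sum_N\psi\Big(\frac NX\Big)c_p(N)H(N,Q)\ll1 .
\]
Compare this with \eqref{4-5}. Since $\sum_{N\le2X}|c_p(N)|\ll X$, some $N\in[X,2X]$ satisfies $|R(N)-H(N,Q)|\gg X/Q$. By \eqref{3-10}, replacing $H$ by $H_M$ costs $O(X^{1/4}\log^3X)$, and (a) follows.

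\medskip
{\bf 4.4. Proof of (b).} Put $P=\sqrt N/\lambda$. In \eqref{3-5} we replace $S(z,a/q)$ by $\mu(q)/(\varphi(q)z)$. By \eqref{3-6}, this produces the left-hand side of \eqref{4-1}. The error is bounded by summing \eqref{4-4} over $q\le P$. Thus
\[
H(N,P)=\Ss(N)N+O\Big(P^2\log^2N+PN^{1/2}\log N+\frac{N^{1+\varepsilon}}P\Big).
\]
For $\log N\le\lambda\le N^{1/6}$, this error and the error in \eqref{3-10} are both $O(\lambda^{-1}N\log N)$. This proves \eqref{1-6}.

Finally, take $Q=\lambda\sqrt N$ and $Q'=P$ in \eqref{1-5}, and divide by $Q$. We get
\[
\lambda^{-2}H_M(N,\lambda\sqrt N)+H_M(N,P)=(1+\lambda^{-2})R(N)+O(N^{1/2}\log^3N).
\]
Since $R(N)\ll N\log N$, \eqref{1-7} now follows from \eqref{1-6}. \qed

\end{document}
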